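\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\title{Physical universality of non-linear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dynamical system is physically universal, in the sense of Janzing, if any operation on a bounded region can be carried out by preparing the complement of the region and waiting. We prove that the classical $\phi^4$ field in $1+3$ dimensions has this property. Any continuous map, defined on a compact set of finite energy Cauchy data in a ball, is uniformly approximated by the unforced evolution once suitable smooth data are placed outside the ball. Every time larger than the diameter of the ball suffices, and no time smaller than the diameter does. The result extends to finite sequences of operations, and to all defocusing polynomial non-linearities in $1+2$ dimensions.
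\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Janzing asked in \cite{J} whether a local and autonomous law of motion can allow every operation on a bounded region to be programmed from the outside. The state of the region is unknown, the complement is prepared in a state that depends only on the desired operation, and the system then evolves without intervention. A system in which every operation can be approximated in this way is called {\em physically universal}. This differs from computational universality, where input and output are encoded in specially chosen degrees of freedom. Here the operation acts on the whole state of the region, and the apparatus obeys the same law as the system on which it acts.

The general requirement, Definition 1 of \cite{J}, allows both discrete and continuous time. In discrete time it has been met. Schaeffer constructed physically universal classical and quantum cellular automata \cite{S1,S2}, and Salo and T\"orm\"a gave a one-dimensional automaton and a Turing machine with the same property \cite{ST1,ST2}. The cost of repeating an operation is studied in \cite{JW}. The published examples that we know are discrete in space and time, with rules chosen for the purpose. They leave open whether any of the Hamiltonian field equations of physics is physically universal.

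We show that the classical $\phi^4$ equation is. Our main result (Theorem \ref{t2} below) says that incoming waves, chosen without knowledge of the field in a ball, can make the field in that ball at later times approximate arbitrary continuous functions of its initial value. The waiting time is independent of the operation, of the size of the data and of the accuracy, and its infimum is the time that light takes to cross the ball. The result concerns classical fields. It does not address the question in \cite{J} on Hamiltonians of quantum lattice systems, and we do not estimate the energy of the incoming waves.

In the language of control theory, this is a statement on ensemble controllability. For ordinary differential equations, approximation of maps by controlled flows is studied in \cite{ABS,AS2,RZ}. For semi-linear wave equations, Dehman, Lebeau and Zuazua \cite{DLZ} steer one known state to another by a localized force, in a time that depends on the size of the states. Approximate controllability by forces acting throughout the domain is proved in \cite{BDP,LL}, and control by potentials in \cite{BPP}. In our problem there is no force or potential to adjust, and a single choice of exterior data has to serve infinitely many states. Non-linear waves have also been proposed as function approximators in \cite{MPC}, with an external encoding and a trained read-out.

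The proof uses several known techniques. The interaction of waves as an artificial source at an inaccessible point appears in the work of Kurylev, Lassas and Uhlmann \cite{KLU}, and Feizmohammadi and Oksanen \cite{FO} implement it by geometric optics solutions whose phases cancel. The action of oscillations on a mean field is a classical topic of non-linear geometric optics \cite{R}, and high frequency waves are used to control the non-linear Schr\"odinger equation in \cite{NLS}. We also use large auxiliary trajectories, as in Coron's return method \cite{C}, short strong potentials, as in \cite{BPP}, and the saturation method of Agrachev and Sarychev \cite{AS1}. The main additional ingredient is Lemma \ref{l_chain}, in which an oscillating potential reads the field at one place and uses its value as a source at another.

\section{The case of a single operation}
\label{sec_single}

We write $z=(t,x)$ for points of $\R^{1+n}$, set $\Box=\p_t^2-\Delta$, and consider real solutions of
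\begin{equation}\label{nlw}
\Box u+N(u)=0,\qquad N(u)=u^p+c_{p-1}u^{p-1}+\dots+c_1u .
\end{equation}
The $c_l$ are arbitrary real constants. We assume that either $n=p=3$, or $n=2$ and $p\ge3$ is odd. The $\phi^4$ equation is the case $n=3$ and $N(u)=c_1u+u^3$.

Let $\cH=H^1(\R^n)\times L^2(\R^n)$ and $u[t]=(u(t),\p_tu(t))$. For each $X\in\cH$, equation \eqref{nlw} has a unique global finite energy solution $u_X$ with $u_X[0]=X$, see Section \ref{sec_energy}. Let $B\subset\R^n$ be the open ball of radius $R$ about the origin, and put
$$
\cH_0(B)=H^1_0(B)\times L^2(B)\subset\cH,\qquad \cH(B)=H^1(B)\times L^2(B).
$$
An {\em input} is an element $X\in\cH_0(B)$, and a {\em program} is an element $P\in C_c^\infty(\R^n\setminus\overline B)^2$. The corresponding {\em output} at time $T$ is $u_{X+P}[T]|_B\in\cH(B)$.

Finite speed of propagation restricts what a program can do. If $0<T<2R$, then $B$ contains two small balls $B'$ and $B''$ at distance greater than $T$. For any program, a non-zero input supported in $B'$ and the zero input give the same output on $B''$. Thus even a map defined on two inputs need not be approximable. When $T>2R$ there is no restriction.

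\begin{theorem}\label{t1}
Let $T>2R$, let $K\subset\cH_0(B)$ be compact and let $F:K\to\cH(B)$ be continuous. For every $\epsilon>0$ there is a program $P$ such that
$$
\big\|u_{X+P}[T]|_B-F(X)\big\|_{\cH(B)}<\epsilon,\quad\forall X\in K.
$$
\end{theorem}

The map $F$ need not be injective, linear or symplectic. For example, a program can erase an unknown field, reverse its velocity, or produce two translated copies of it. By using an extension operator, $B$ can be replaced by any Lipschitz domain contained in it. By Lusin's theorem, if the input is random with a given Borel distribution, then every Borel map is approximated in probability.

Some limitations are unavoidable. For a fixed program the output is Lipschitz on bounded sets of inputs. Hence we cannot take $\epsilon=0$, and we cannot let $K$ be a closed bounded set that is not compact, since $F$ could then be unbounded. For a linear equation the output is an affine function of the input, so the non-linearity is essential. We do not decide the endpoint $T=2R$ or the case $n=1$.

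The proof builds the operation in four stages. Let $|w|=1$ and consider a wave
$$
W=b(x-tw)\,h(\lambda(t-w\cdot x)),\qquad\lambda\gg1,
$$
with $h$ periodic, which avoids $\overline B$ at the times $0$ and $T$. It acts on the rest of the field through the averages of its powers, and $h$ can be chosen so that only the average of $W^p$ matters. Superpositions of such waves imitate any source in a large region $\Omega$. In the second stage, sources are used to imitate potentials. In the third, oscillating potentials are used to imitate terms $\psi\int\varphi u$, which give sources that depend on the input. Finally, the non-linearity multiplies these sources together, and the Stone--Weierstrass theorem applies.

Theorem \ref{t1} is a special case of the theorem in the next section, and we give the details in that setting.

\section{The case of successive operations}
\label{sec_several}

We now prescribe the field in $B$ at several times. Fix
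$$
0=T_0<T_1<\dots<T_J=T,\qquad T_j-T_{j-1}>2R,
$$
and collect the outputs in
$$
\Gamma u=\big(u[T_1]|_B,\dots,u[T_J]|_B\big)\in\cH(B)^J.
$$

\begin{theorem}\label{t2}
Let $K\subset\cH_0(B)$ be compact. The maps $X\mapsto\Gamma u_{X+P}$, where $P$ ranges over all programs, are dense in $C(K;\cH(B)^J)$.
\end{theorem}

For instance, one program can erase the input at time $T_1$ and restore it at time $T_2$.

From now on $K$ is fixed, and $\mathscr R$ denotes the closure of the set of maps in the theorem. We will use the sets
$$
B_j=\{T_j\}\times\overline B,\qquad D_j=\{|t-T_j|+|x|\le R\},\qquad
\Omega=\big((0,T)\times\R^n\big)\setminus\bigcup_{j=0}^JD_j .
$$
For $w\in\R^n$ with $|w|\le1$, write
$$
\phi_w=t-w\cdot x,\qquad I=\bigcup_{j=1}^J(T_{j-1}+R,\,T_j-R),\qquad
\Omega_w=\{0<t<T,\ \phi_w\in I\}.
$$
As $|\phi_w-T_j|\le R$ on $B_j$, we have
\begin{equation}\label{miss}
\phi_w\notin I\quad\text{on } B_0\cup\dots\cup B_J .
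\end{equation}
A point $(t,x)$ with $0<t<T$ belongs to $\Omega$ exactly when the interval $[t-|x|,t+|x|]$ meets $I$. Since $I$ is open and $n\ge2$, it follows that
\begin{equation}\label{cover}
\Omega=\bigcup_{|w|=1}\Omega_w=\bigcup_{|w|<1}\Omega_w .
\end{equation}
The input will be read in $\Omega^-$ and the output will be produced by sources in $\Omega^+$, where
$$
\Omega^-=\Omega\cap\{t+|x|<T_1/2\},\qquad \Omega^+=\Omega\cap\{t-|x|>T_1/2\}.
$$

Section \ref{sec_go} contains the estimates that let us pass to limits in oscillating equations. The four stages described above are carried out in Sections \ref{sec_source}--\ref{sec_sat}, and the proof is completed in Section \ref{sec_end}.

\section{Geometric optics and averaging}
\label{sec_go}

\subsection{Energy estimates}
\label{sec_energy}

We abbreviate $L^1L^2=L^1(0,T;L^2(\R^n))$. Let $\cX$ be the space of functions $u$ with $u[\cdot]\in C([0,T];\cH)$ and $\Box u\in L^1L^2$. For $0\le t\le T$ put
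$$
\|u\|_t=\|u[0]\|_{\cH}+\int_0^t\|\Box u(s)\|_{L^2}\,ds,\qquad
|u|_t=\sup_{0\le s\le t}\|u(s)\|_{L^2\cap L^{2p}} .
$$
The energy inequality and the Sobolev embedding give
\begin{equation}\label{energy}
|u|_t+\sup_{0\le s\le t}\|u[s]\|_{\cH}\le C\|u\|_t ,
\end{equation}
and $\cX$ is complete in the norm $\|\cdot\|_T$. By H\"older's inequality, the powers $u\mapsto u^l$, $1\le l\le p$, are Lipschitz from bounded subsets of $L^2\cap L^{2p}$ to $L^2$.

A {\em source} is a continuous map $X\mapsto f_X$ from $K$ to $L^1L^2$. A single function $f\in L^1L^2$ is regarded as a constant source. A {\em feedback} is a linear map $\cL$ from $C([0,T];L^2)$ to $L^\infty(0,T;L^2)$ satisfying
$$
\|\cL u(t)\|_{L^2}\le C\sup_{0\le s\le t}\|u(s)\|_{L^2}.
$$
Multiplication by a bounded potential $V$ is an example. We write $\|\cL\|_{\rm op}$ for the least constant $C$ such that $\|\cL u(t)\|_{L^2}\le C\|u\|_t$ for all $u\in\cX$ and almost all $t$.

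For a source $f$ and a feedback $\cL$, the problem
\begin{equation}\label{forced}
\Box u+N(u)=f_X+\cL u,\qquad u[0]=X,
\end{equation}
has a unique solution in $\cX$, and the solution depends continuously on $X$. The local theory is a contraction argument based on \eqref{energy}. To continue the solution, let $G'=N$, $G(0)=0$, and take $C_0$ so large that $G(u)+C_0u^2\ge c(u^2+u^{p+1})$ with $c>0$. Then
$$
E(t)=\int\tfrac12|\nabla_{t,x}u|^2+G(u)+C_0u^2\,dx
$$
satisfies $E'(t)\le C\big(\|f_X(t)\|_{L^2}+\sup_{s\le t}E(s)^{1/2}\big)E(t)^{1/2}$, and so remains bounded. The same argument applies if the coefficients $c_l$ are smooth functions of $z$ that are constant outside a compact set.

\begin{definition}
The pair $(f,\cL)$ is realizable if the map $X\mapsto\Gamma u$, with $u$ the solution of \eqref{forced}, belongs to $\mathscr R$.
\end{definition}

\subsection{Oscillating sources}

Let $\cD g$ be the solution of $\Box u=g$ with $u[0]=0$. We measure the effect of $g$ by the seminorm
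\begin{equation}\label{star}
\|g\|_*=|\cD g|_T+\|\Gamma\cD g\|_{\cH(B)^J}\le C\|g\|_{L^1L^2}.
\end{equation}
For $|w|=1$, the transport operator $\mathcal T_w=\p_t+w\cdot\nabla$ has the right inverse
$$
\cI_wg(t,x)=\int_0^tg(s,x-(t-s)w)\,ds ,
$$
and for a smooth function $h$ of one variable there holds
\begin{equation}\label{go}
\Box\big(a\,h(\lambda\phi_w)\big)=2\lambda h'(\lambda\phi_w)\,\mathcal T_wa+h(\lambda\phi_w)\,\Box a .
\end{equation}
Since $\mathcal T_w\phi_w=0$, it follows from \eqref{miss} that $\cI_wg$ vanishes near every $B_j$ when $g$ has compact support in $\Omega_w$.

A {\em pulse train of order $q$} is a sequence of smooth functions $h_k(t)\ge0$ such that $h_k$ has period $1/k$, the mean value of $h_k^q$ is one, and the support of $h_k$ occupies at most a fraction $1/k$ of each period. Then $h_k^q$ is bounded in $L^1(0,T)$, and by H\"older's inequality
\begin{equation}\label{pulse}
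\|h_k^i\|_{L^1(0,T)}\to0,\qquad1\le i<q .
\end{equation}
Any finite number of pulse trains can be chosen so that their supports are disjoint for each $k$.

\begin{lemma}\label{l_osc}
Let $\zeta=(\zeta_0,\zeta')\in\R^{1+n}$.
\begin{itemize}
\item[(a)] If $|\zeta_0|\ne|\zeta'|$ and $g\in L^1L^2$, then $\|e^{i\lambda\zeta\cdot z}g\|_*\to0$ as $\lambda\to\infty$.
\item[(b)] The same holds if $\zeta\cdot z=c\,\phi_w$ with $c\ne0$ and $|w|=1$, provided that $g$ vanishes outside $\Omega_w$.
\item[(c)] If $h_k$ is a pulse train of order $q$ and $g\in C([0,T];L^2)$, then $\|(h_k^q-1)g\|_*\to0$.
\end{itemize}
In each case the convergence is uniform on compact sets of such $g$.
\end{lemma}

\begin{proof}
By \eqref{star}, the expressions are equicontinuous in $g$. It is therefore enough to treat smooth $g$ with compact support, contained in $(0,T)\times\R^n$ in case (a) and in $\Omega_w$ in case (b). In these two cases put, respectively,
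$$
a=\frac{g}{\lambda^2(|\zeta'|^2-\zeta_0^2)},\qquad a=\frac{\cI_wg}{2ic\lambda}.
$$
Then $y=ae^{i\lambda\zeta\cdot z}$ has zero initial data, $|y|_T=O(\lambda^{-1})$, and $\Box y-e^{i\lambda\zeta\cdot z}g$ is $O(\lambda^{-1})$ in $L^1L^2$. Moreover, $\Gamma y$ is $O(\lambda^{-1})$ in case (a) and zero in case (b). In case (c) we integrate by parts in Duhamel's formula, using $\int_0^t(h_k^q-1)\,ds=O(k^{-1})$.
\end{proof}

\subsection{Passing to the limit}

In the next lemma all the functions and maps may depend on $X\in K$, and all the hypotheses are understood to be uniform in $X$.

\begin{lemma}\label{l_stab}
Let $v\in\cX$ depend continuously on $X$, and let $v_k\in\cX$ satisfy
$$
\Box v_k=\cG_k(v_k)+e_k,\qquad v_k[0]=v[0],
$$
where $\cG_k:\cX\to L^1L^2$. Suppose that
\begin{itemize}
\item[(i)] $\cG_k(v)$ is bounded in $L^1L^2$, and there are functions $L_k$, bounded in $L^1(0,T)$, such that
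$\|\cG_k(u)(t)-\cG_k(v)(t)\|_{L^2}\le L_k(t)|u-v|_t$ whenever $|u-v|_t\le1$;
\item[(ii)] $\|e_k(t)\|_{L^2}\le\epsilon_k\|v_k\|_t$ with $\epsilon_k\to0$;
\item[(iii)] $\|\cG_k(v)-\Box v\|_*\to0$.
\end{itemize}
Then $\Gamma v_k\to\Gamma v$ uniformly on $K$.
\end{lemma}

\begin{proof}
As long as $|v_k-v|_t\le1$, conditions (i) and (ii) give $\|v_k\|_t\le C+T\epsilon_k\|v_k\|_t$. Hence $\|v_k\|_t\le2C$ for large $k$. The identity
$$
v_k-v=\cD\big(\cG_k(v_k)-\cG_k(v)\big)+\cD e_k+\cD\big(\cG_k(v)-\Box v\big)
$$
then yields $|v_k-v|_t\le o(1)+C\int_0^tL_k(s)|v_k-v|_s\,ds$. Gronwall's inequality and continuity in $t$ show that $|v_k-v|_T\to0$. Consequently the first two terms in the identity tend to zero in $\cX$. The image of the third under $\Gamma$ tends to zero by (iii).
\end{proof}

Unless $e_k$ is mentioned, we apply the lemma with $e_k=0$. It shows at once that realizability of $(f,\cL)$ is preserved under each of the following limits: uniform limits of $f$ in $L^1L^2$, limits of $\cL$ to a feedback in $\|\cdot\|_{\rm op}$, and bounded almost everywhere limits of potentials. For the second of these we take $e_k=(\cL_k-\cL)v_k$.

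\section{Proof of Theorem \ref{t2}}

\subsection{Source terms}
\label{sec_source}

For $|w|=1$ let $S_w=\{y\in\R^n:-w\cdot y\in I\}$. A {\em ray function} in the direction $w$ is a function $b(x-tw)$ with $b\in C_c^\infty(S_w)$. It is annihilated by $\mathcal T_w$, and $\phi_w\in I$ on its support. By \eqref{miss} it vanishes near every $B_j$. The following argument is dual to a proof of the support theorem for the X-ray transform, cf.\ \cite{Str}.

\begin{lemma}\label{l_ray}
The closed span of the ray functions in $L^1L^2$ contains $C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
We show by induction on $l$ that the closed span contains $t^lb(x-tw)$ for all unit vectors $w$ and all $b\in L^2(S_w)$. The case $l=0$ is clear. Assume the claim for $l$, and take $b\in C_c^\infty(S_w)$ and a unit vector $e\perp w$. For small $\theta$, the support of $b$ is contained in $S_{w(\theta)}$, where $w(\theta)=w\cos\theta+e\sin\theta$. Differentiating $t^lb(x-tw(\theta))$ at $\theta=0$, we find that $t^{l+1}(\p_eb)(x-tw)$ lies in the closed span. The functions $\p_eb$ are dense in $L^2(S_w)$. Indeed, $S_w$ is a union of full lines parallel to $e$, and a square integrable function that is constant along them is zero. This completes the induction.

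By the Weierstrass theorem, the closed span contains $C_c^\infty(\Omega_w)$ for every unit vector $w$. We conclude by \eqref{cover} and a partition of unity.
\end{proof}

\begin{lemma}\label{l_source}
The pair $(f,0)$ is realizable for every $f\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Since $p$ is odd, the $p$th powers of functions in $C_c^\infty(S_w)$ are dense in $L^2(S_w)$. By Lemma \ref{l_ray} we may thus assume that $f=-\sum_{j=1}^mb_j^p$, where $b_j(z)$ is a ray function in a direction $w_j$.

Let $\langle\cdot\rangle$ denote the average over angular variables. For a large integer $M$, put
$$
h(\theta)=\gamma_M\sum_{l=1}^M\cos l\theta,
$$
with $\gamma_M>0$ chosen so that $\langle h^p\rangle=1$. The number $(2/\gamma_M)^i\langle h^i\rangle$ counts the integer solutions of $l_1+\dots+l_i=0$ with $1\le|l_1|,\dots,|l_i|\le M$. It is $O(M^{i-1})$, and for $i=p$ it is at least $\lfloor M/p\rfloor^{p-1}$. Therefore
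\begin{equation}\label{moments}
\langle h\rangle=0,\qquad\langle h^i\rangle=O(M^{i/p-1}),\quad1\le i<p .
\end{equation}
Let $W(z,\theta)=\sum_jb_j(z)h(\theta_j)$, and let $v^M$ solve
$$
\Box v^M+\langle N(v^M+W)\rangle=0,\qquad v^M[0]=X .
$$
This equation is of the type considered in Section \ref{sec_energy}, because
$$
\langle N(v+W)\rangle=N(v)+\sum_{i=1}^{p-1}\frac{N^{(i)}(v)}{i!}\langle W^i\rangle+\langle W^p\rangle .
$$
By \eqref{moments}, we have $\langle W^i\rangle\to0$ for $1\le i<p$ and $\langle W^p\rangle\to-f$ as $M\to\infty$, uniformly and with supports in a fixed compact set. Lemma \ref{l_stab} reduces the proof to showing that $X\mapsto\Gamma v^M$ belongs to $\mathscr R$ for each fixed $M$.

Let $r\in\R^m$, to be chosen below, and let $W_\lambda(z)$ be the result of substituting $\theta_j=\lambda r_j\phi_{w_j}$ in $W$. Then $P_\lambda=W_\lambda[0]$ is a program. The function $v_\lambda=u_{X+P_\lambda}-W_\lambda$ has initial data $X$, has the same outputs as $u_{X+P_\lambda}$, and by \eqref{go} solves
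$$
\Box v_\lambda=\cG_\lambda(v_\lambda),\qquad
\cG_\lambda(v)=-N(v+W_\lambda)-\sum_j(\Box b_j)\,h(\lambda r_j\phi_{w_j}).
$$
Condition (i) of Lemma \ref{l_stab} holds, as the $W_\lambda$ are bounded and supported in a fixed compact set. Expanding in $\theta$, we obtain a finite sum
$$
\cG_\lambda(v^M)-\Box v^M=\sum_{\alpha\in\mathbb Z^m\setminus0}g_\alpha e^{i\lambda\zeta^\alpha\cdot z},\qquad
\zeta^\alpha=\sum_j\alpha_jr_j(1,-w_j).
$$
Here $g_\alpha\in L^1L^2$ is continuous in $X$ and independent of $\lambda$ and $r$. It vanishes outside $\supp b_j$ whenever $\alpha_j\ne0$. Now
$$
|\zeta^\alpha_0|^2-|(\zeta^\alpha)'|^2=2\sum_{i<j}\alpha_i\alpha_jr_ir_j(1-w_i\cdot w_j)
$$
is a non-zero polynomial in $r$, unless the directions $w_j$ with $\alpha_j\ne0$ all coincide. Choose $r$ outside the zero sets of these finitely many non-zero polynomials and of the linear forms $\sum_j\alpha_jr_j$. Then each term of the sum is covered by part (a) or (b) of Lemma \ref{l_osc}. Hence (iii) holds, and $\Gamma u_{X+P_\lambda}\to\Gamma v^M$ uniformly on $K$.
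\end{proof}

\subsection{Potentials}
\label{sec_pot}

Let $\mathcal B$ be the space of bounded measurable functions with compact support in $\Omega$. A source directly produces potentials of one sign.

\begin{lemma}\label{l_neg}
The pair $(f,V)$ is realizable if $f\in C_c^\infty(\Omega)$, $V\in\mathcal B$ and $V\le0$.
\end{lemma}

\begin{proof}
Using a bounded almost everywhere approximation, we may assume that $V=-pb^{p-1}$ with $b\in C_c^\infty(\Omega)$. Let $U_k=bh_k$, where $h_k$ is a pulse train of order $p-1$. By Lemma \ref{l_source}, the pair $(f+\Box U_k+N(U_k),0)$ is realizable. Write its solution as $U_k+v_k$. Then $v_k$ has the same initial data and outputs, and $\Box v_k=\cG_k(v_k)$ with
$$
\cG_k(v)=f-N(v)+h_k^{p-1}Vv-\sum_{i=1}^{p-2}\frac{N^{(i)}(v)-N^{(i)}(0)}{i!}\,b^ih_k^i .
$$
We apply Lemma \ref{l_stab}, taking for $v$ the solution corresponding to $(f,V)$. Condition (i) holds with $L_k=C(1+h_k^{p-1})$, and (iii) follows from \eqref{pulse} and Lemma \ref{l_osc}(c).
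\end{proof}

To remove the sign condition, we switch on a large mass for exactly one period of oscillation. The mass has no effect in the limit, and it dominates a smaller potential of either sign.

\begin{lemma}\label{l_kick}
Let $f$ and $V_0$ be bounded functions with compact support in $\R^{1+n}$, and let $\kappa\in C_c^\infty(\R^n)$. For $\mu\ge1$, let $v$ solve
$$
\Box v+N(v)=f+V_0v-\Big(\mu^2-\frac{\mu}{\pi}\kappa\Big)v,\qquad v[0]=(v_0,v_1).
$$
Then $v[2\pi/\mu]\to(v_0,v_1+\kappa v_0)$ in $\cH$ as $\mu\to\infty$, uniformly for $(v_0,v_1)$ in compact subsets of $\cH$.
\end{lemma}

\begin{proof}
Put $\Lambda=(\mu^2-\Delta)^{1/2}$ and $g=f+V_0v-N(v)$. Then
$$
v(t)=\cos(t\Lambda)v_0+\frac{\sin(t\Lambda)}{\Lambda}v_1
+\int_0^t\frac{\sin((t-s)\Lambda)}{\Lambda}\Big(\frac\mu\pi\kappa v+g\Big)(s)\,ds .
$$
The operators $\Lambda^{-1}:L^2\to H^1$ have norm at most one and tend to zero strongly. Gronwall's inequality and a continuity argument show that, for large $\mu$, the function $v$ is uniformly bounded in $H^1$ on $[0,2\pi/\mu]$. So $g$ is bounded in $L^2$ there. As $\Lambda^{-1}$ has norm $1/\mu$ on $H^1$, the integral is $O(1/\mu)$ in $H^1$. Also $\cos(\theta\Lambda/\mu)\to\cos\theta$ strongly, uniformly for $\theta\in[0,2\pi]$. It follows that
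$$
v(\theta/\mu)\to v_0\cos\theta\quad\text{in }H^1,\text{ uniformly for }\theta\in[0,2\pi].
$$
Differentiating the formula for $v$ gives, up to $O(1/\mu)$ in $L^2$,
$$
\p_tv\Big(\frac{2\pi}\mu\Big)=-\Lambda\sin\Big(\frac{2\pi\Lambda}\mu\Big)v_0+\cos\Big(\frac{2\pi\Lambda}\mu\Big)v_1
+\frac1\pi\int_0^{2\pi}\cos\Big(\frac{(2\pi-\theta)\Lambda}\mu\Big)\kappa\,v\Big(\frac\theta\mu\Big)d\theta .
$$
The last two terms tend to $v_1$ and $\kappa v_0$. On the Fourier side $\Lambda(\Lambda-\mu)\le|\xi|^2$, and hence
$$
|\Lambda\sin(2\pi\Lambda/\mu)|\le\min(\Lambda,\,2\pi|\xi|^2/\mu)\le2\pi|\xi| .
$$
Thus the operator in the first term tends to zero strongly from $H^1$ to $L^2$. All the strong limits are uniform on compact sets.
\end{proof}

We will use this lemma in moving frames. Recall that if $u$ has compactly supported finite energy data on one space-like hyperplane, and $\Box u\in L^2_{\rm loc}$ is supported in the union of the future and the past of a compact set, then the energy inequality bounds the data of $u$ on any other space-like hyperplane. The bound involves the original data and the $L^2$ norm of $\Box u$ between the hyperplanes. The solutions below have $\Box u\in L^2_{\rm loc}$. They are therefore finite energy solutions in every inertial frame, with data depending continuously on $X$. We denote the causal future and past of a set by $\mathscr J_+$ and $\mathscr J_-$.

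\begin{lemma}\label{l_pot}
The pair $(f,V)$ is realizable for all $f,V\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Fix $f$, and call $V_0\in\mathcal B$ {\em available} if $(f,V')$ is realizable for all $V'\in\mathcal B$ with $V'\le V_0$. By Lemma \ref{l_neg}, zero is available. By \eqref{cover} and a partition of unity, it suffices to show that $V_0+V$ is available when $V_0$ is available and $V\in C_c^\infty(\Omega_w)$, where $|w|<1$ and $\phi_w(\supp V)$ lies in one component of $I$. Every element of $\mathcal B$ below $V_0$ is also available, so we only need to prove that $(f,V_0+V)$ is realizable.

Choose inertial coordinates $(s,y)$ with $s=\phi_w/\sqrt{1-|w|^2}$, and a slab $\Sigma=\{s_-\le s\le s_+\}$ in $\R^{1+n}$ that contains $\supp V$ in its interior and on which $\phi_w\in I$. By \eqref{miss}, each $B_j$ lies on one side of $\Sigma$, and $B_0\subset\{s<s_-\}$. Extend $f$, $V_0$ and $V$ by zero, and let $u$ be the solution on $\R^{1+n}$ corresponding to $(f,V_0+V)$ and the input $X$. Its data at $s=s_-$ range over a compact subset of $\cH$.

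Divide $[s_-,s_+]$ into intervals of length $\delta$, with left endpoints $s_l$. Let $u^\delta$ have the same data as $u$ at $s_-$, solve $\Box u^\delta+N(u^\delta)=f+V_0u^\delta$ between the times $s_l$, and undergo the jumps
$$
\p_su^\delta\mapsto\p_su^\delta+\delta V(s_l,\cdot)u^\delta\quad\text{at }s=s_l .
$$
The Duhamel formula for $u^\delta$ is that for $u$, with the integral involving $V$ replaced by its Riemann sum. When evaluated on $u$, the sum and the integral differ by $o(1)$ in $\cH$, uniformly in $s$ and $X$, since the integrand is continuous on a compact set. The discrete Gronwall inequality and a continuity argument show that the data of $u^\delta$ at $s_+$ tend to those of $u$ as $\delta\to0$, uniformly on $K$.

For fixed $\delta$, the potential
$$
\tilde V(s,y)=-\sum_l1_{[s_l,\,s_l+2\pi/\mu]}(s)\Big(\mu^2-\frac{\mu\delta}\pi V(s_l,y)\Big)
$$
is non-positive and supported in $\Sigma$ when $\mu$ is large. Let $\tilde u$ be equal to $u$ for $s\le s_-$ and solve $\Box\tilde u+N(\tilde u)=f+(V_0+\tilde V)\tilde u$ on $\R^{1+n}$. Applying Lemma \ref{l_kick} at each $s_l$, we see that the data of $\tilde u$ at $s_+$ tend to those of $u^\delta$ as $\mu\to\infty$. For $s\ge s_+$, the functions $u$ and $\tilde u$ solve the same equation. Thus $\Gamma\tilde u$ is as close to $\Gamma u$ as we please, uniformly on $K$, if we take first $\delta$ small and then $\mu$ large.

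It remains to cut off $\tilde V$. By finite speed of propagation, in $\{s\ge s_-\}$ both $u$ and $\tilde u$ are supported in $Z=\mathscr J_+(B_0\cup\supp f)$. Since $Z\cap\{t\le0\}=B_0$, the data of $\tilde u$ at $t=0$ are still $X$. The set
$$
A=Z\cap\Sigma\cap\mathscr J_-(B_J)
$$
is compact. It lies in $\{0<t<T\}$ because $\Sigma$ misses $B_0$ and $B_J$, and so $A\subset\Omega_w$. In $\mathscr J_-(B_J)$, which contains all the $B_j$, we have $\tilde V\tilde u=1_A\tilde V\tilde u$. Hence $\Gamma\tilde u$ is the output for the pair $(f,V_0+1_A\tilde V)$. This pair is realizable, as $V_0$ is available.
\end{proof}

\subsection{Transmission along light rays}
\label{sec_chain}

A {\em chain of length $k\ge0$} is a composition of multiplications and ray integrals,
$$
\psi_k\,\cI_{w_k}\,\psi_{k-1}\cdots\psi_1\,\cI_{w_1}\,\psi_0,\qquad\psi_j\in C_c^\infty(\Omega),\quad|w_j|=1,
$$
such that, for $j=1,\dots,k$, the supports of $\psi_{j-1}$ and $\psi_j$ lie in $\Omega_{w_j}$, and all times in $\supp\psi_{j-1}$ are strictly earlier than all times in $\supp\psi_j$. Chains are feedbacks, and chains of length zero are potentials.

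Each factor of a chain is bounded with respect to $|\cdot|_t$, and multiplication by $\psi_j$ is bounded with respect to $\|\cdot\|_t$. If $g\in\cX$ vanishes near $t=0$, then $\cI_wg$ is a superposition of forward translates of $g$, whence
\begin{equation}\label{commute}
\Box\cI_wg=\cI_w\Box g,\qquad\|\Box\cI_wg(t)\|_{L^2}\le\|g\|_t .
\end{equation}
This allows us to use geometric optics with amplitudes that have only finite energy.

\begin{lemma}\label{l_chain}
The pair $(f,\cL)$ is realizable if $f\in C_c^\infty(\Omega)$ and $\cL$ is a finite sum of chains.
\end{lemma}

\begin{proof}
We use induction on the greatest length $k$ of a chain in the sum and, for fixed $k$, on the number of chains of that length. The case $k=0$ is Lemma \ref{l_pot}. For $k\ge1$ write
$$
\cL=\cL_0+\psi\,\cI_w\cM,
$$
where the last term is a chain of length $k$. Thus $\psi=\psi_k$, $w=w_k$, and $\cM$ is a chain of length $k-1$. Put $\phi=\phi_w$ and
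$$
\mathcal Q_\lambda=2\cos(\lambda\phi)\cM+2\sin(\lambda\phi)\psi,\qquad
\cK_\lambda=\sin(\lambda\phi)\,\cI_w\cM-\cos(\lambda\phi)\,\cI_w\psi .
$$
As $\mathcal Q_\lambda$ is a sum of chains of lengths $k-1$ and $0$, the pair $(f,\cL_0+\lambda^{1/2}\mathcal Q_\lambda)$ is realizable by the induction hypothesis. Let $u_\lambda$ be its solution.

By \eqref{go} and \eqref{commute}, every $y\in\cX$ satisfies
\begin{equation}\label{boxK}
\Box\cK_\lambda y=\lambda\mathcal Q_\lambda y+\mathcal E_\lambda y,\qquad
\|\mathcal E_\lambda y(t)\|_{L^2}\le C\|y\|_t,
\end{equation}
with $C$ independent of $\lambda$. In particular $\|\cK_\lambda y\|_t\le C_\lambda\int_0^t\|y\|_s\,ds$. The Neumann series of this Volterra operator converges, so there is a unique $v_\lambda\in\cX$ with
$$
u_\lambda=v_\lambda+\lambda^{-1/2}\cK_\lambda v_\lambda .
$$
The function $\cK_\lambda v_\lambda$ vanishes near $t=0$ and near every $B_j$. Hence $v_\lambda[0]=X$ and $\Gamma v_\lambda=\Gamma u_\lambda$. When we substitute in the equation for $u_\lambda$, the terms of order $\lambda^{1/2}$ cancel by \eqref{boxK}. What remains is $\Box v_\lambda=\cG_\lambda(v_\lambda)+e_\lambda$, where $e_\lambda=-\lambda^{-1/2}\mathcal E_\lambda v_\lambda$ and
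$$
\cG_\lambda(y)=f-N\big(y+\lambda^{-1/2}\cK_\lambda y\big)+\cL_0\big(y+\lambda^{-1/2}\cK_\lambda y\big)+\mathcal Q_\lambda\cK_\lambda y .
$$

Let $v$ be the solution corresponding to $(f,\cL)$. Condition (ii) of Lemma \ref{l_stab} follows from \eqref{boxK}. Condition (i) holds because $\cK_\lambda$ and $\mathcal Q_\lambda$ are bounded with respect to $|\cdot|_t$, uniformly in $\lambda$. To check (iii), we compute $\mathcal Q_\lambda\cK_\lambda v$. First,
$$
2\sin(\lambda\phi)\psi\,\cK_\lambda v=\psi\,\cI_w\cM v-\cos(2\lambda\phi)\,\psi\,\cI_w\cM v-\sin(2\lambda\phi)\,\psi\,\cI_w\psi v .
$$
Next, the ordering of the supports in time gives $\psi_0\,\cI_w\psi v=0$. If $k\ge2$, it also gives $\psi_0\,\cI_w\cM v=0$. Therefore
$$
2\cos(\lambda\phi)\cM\cK_\lambda v=
\begin{cases}
\sin(2\lambda\phi)\,\psi_0\,\cI_w\psi_0v,&k=1,\\
0,&k\ge2.
\end{cases}
$$
The only non-oscillating term is $\psi\,\cI_w\cM v$. The oscillating terms have coefficients that are supported in $\Omega_w$ and continuous in $X$, so they tend to zero in $\|\cdot\|_*$ by Lemma \ref{l_osc}(b). The other terms of $\cG_\lambda(v)-\Box v$ are $O(\lambda^{-1/2})$ in $L^1L^2$. Thus (iii) holds, and $\Gamma u_\lambda\to\Gamma v$ uniformly on $K$.
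\end{proof}

Chains connect every point of $\Omega^-$ to every point of $\Omega^+$, and this gives the following.

\begin{lemma}\label{l_rank}
Let $\varphi\in C_c^\infty(\Omega^-)$ and $\psi\in C_c^\infty(\Omega^+)$. The feedback $u\mapsto\psi\int\varphi u\,dz$ is a limit of finite sums of chains in the norm $\|\cdot\|_{\rm op}$.
\end{lemma}

\begin{proof}
Let $z=(t,x)\in\Omega^-$ and $z'=(t',x')\in\Omega^+$. We first join $z$ to $z'$ by a broken light ray. Put $t_*=t+|x|$ and $z_*=(t_*,0)$. Then $t_*\in(R,T_1/2)\subset I$, and $z'-z_*$ is time-like and future-pointing. Choose a unit vector $w$ with $z'\in\Omega_w$. The function
$$
s\mapsto(t'-s-t_*)^2-|x'-sw|^2
$$
is affine and positive at zero, with slope $-2(t'-t_*-w\cdot x')<0$. Let $s_0>0$ be its zero, and put $z''=z'-s_0(1,w)$. The vector $z''-z_*$ is light-like. It is non-zero and future-pointing because $\phi_w(z''-z_*)=t'-t_*-w\cdot x'>0$. Consider the path through $z,z_*,z'',z'$, omitting the first segment if $x=0$. Denote its vertices by $z_j=(t_j,x_j)$, $0\le j\le k$, and the directions of its segments by $(1,w_j)$. The $j$th segment lies in $\Omega_{w_j}$. This holds for the last segment by the choice of $w$, and on the other segments $\phi_{w_j}=t_*$.

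Put $\eta=z'-z$. We claim that the feedback
\begin{equation}\label{delay}
u\mapsto\beta\,u(\cdot-\eta)
\end{equation}
is a limit of sums of chains if $\beta$ is smooth and supported close to $z'$. Take $\rho>0$ so small that functions supported in the sets $\{|t-t_j|\le2\rho,\ |x-x_j|\le2\rho\}$ satisfy the conditions in the definition of a chain, and let $\beta$ be supported within distance $\rho$ of $z'$. Choose a smooth $\chi(x)$ that is supported in $\{|x|\le2\rho\}$ and equal to one for $|x|\le3\rho/2$. For $\delta\ll\rho$, let $\kappa_\delta\in C_c^\infty((-\delta,\delta))$ be non-negative with integral one. Using a partition of unity in $t$, write $\beta$ as a finite sum of functions $\beta^s$ supported in $\{|t-t_k-s|\le\delta\}$, where $|s|\le\rho$. For each $s$ form the chain with
$$
\psi_k=\beta^s,\qquad\psi_j=\kappa_\delta(t-t_j-s)\,\chi(x-x_j),\quad j<k .
$$
Its value at $(t,x)\in\supp\beta^s$ is an integral over broken rays with vertices $(\tau_j,y_j)$ satisfying $\tau_j=t_j+s+O(\delta)$ and $y_j-x_j=x-x_k+O(\delta)$. All the factors $\chi$ equal one there. The value is therefore $\beta^s(t,x)$ times an average of $u((t,x)-\eta')$ over vectors $\eta'=\eta+O(\delta)$, with weights that do not depend on $x$. By \eqref{energy}, replacing $\eta'$ with $\eta$ causes an error of at most $C\delta\|u\|_t$ in $L^2(\R^n)$. Summing over $s$ and letting $\delta\to0$ proves the claim.

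By a partition of unity, \eqref{delay} is a limit of sums of chains for all $\eta\in\R^{1+n}$ and all $\beta\in C_c^\infty(\Omega^+\cap(\Omega^-+\eta))$. Finally,
$$
\psi\int\varphi u\,dz=\int_{\R^{1+n}}\psi\,\varphi(\cdot-\eta)\,u(\cdot-\eta)\,d\eta .
$$
The integrand is of the form \eqref{delay} and has compact support in $\eta$. Since $t<T_1/2$ on $\supp\varphi$ and $t>T_1/2$ on $\supp\psi$, estimate \eqref{energy} shows that it is Lipschitz in $\eta$ for the norm $\|\cdot\|_{\rm op}$. Hence the Riemann sums converge in this norm.
\end{proof}

\subsection{Sources depending on the input}
\label{sec_sat}

Call a linear subspace $\cA\subset C(K;\R)$ {\em admissible} if it contains the constants, and $(f,0)$ is realizable for every finite sum
\begin{equation}\label{tensor}
f_X=\sum_j\sigma_j(X)\psi_j,\qquad\sigma_j\in\cA,\quad\psi_j\in C_c^\infty(\Omega^+).
\end{equation}

\begin{lemma}\label{l_sat}
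There is an admissible subspace that is dense in $C(K;\R)$.
\end{lemma}

\begin{proof}
Let $\cA_0$ be spanned by the constants and the functions
$$
\sigma_\varphi(X)=\int\varphi\,u_X\,dz,\qquad\varphi\in C_c^\infty(\Omega^-).
$$
By Lemmas \ref{l_chain} and \ref{l_rank}, the pair with source $\psi_0$ and feedback $u\mapsto\sum_{j\ge1}\psi_j\int\varphi_ju\,dz$ is realizable when $\psi_j\in C_c^\infty(\Omega^+)$ and $\varphi_j\in C_c^\infty(\Omega^-)$. Its solution equals $u_X$ for $t\le T_1/2$. It is therefore also the solution with source $\psi_0+\sum_{j\ge1}\sigma_{\varphi_j}(X)\psi_j$ and no feedback. Thus $\cA_0$ is admissible.

The space $\cA_0$ separates the points of $K$. Indeed, suppose that $d=u_X-u_Y$ vanishes on $\Omega^-$. We have $\Box d+Qd=0$, where $Q$ is a polynomial of degree $p-1$ in $u_X$ and $u_Y$. Multiplication by $Q(t)$ is uniformly bounded from $H^1$ to $L^2$. Choose a smooth $\chi$ on $[0,T]\times\R^n$ that equals one near $\{t+|x|\le R\}$ and is supported in $\{t+|x|<T_1/2\}$. For $t>0$ the derivatives of $\chi$ are supported in $\Omega^-$, so $\chi d$ solves the same linear equation. It vanishes for $t\ge T_1/2$, and by the energy inequality it vanishes identically. Hence $X=Y$.

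Next, let $\cA$ be admissible, and let $\cA'$ be the span of the functions $\sigma^p$, $\sigma\in\cA$. By polarization, $\cA'$ contains every product of $p$ elements of $\cA$. Since $1\in\cA$, it contains $\cA$ and every product of two elements of $\cA$. We show that $\cA'$ is admissible. By density of $p$th powers, it is enough to consider
$$
f_X=\sum_j\sigma_j(X)^pb_j^p,\qquad\sigma_j\in\cA,\quad b_j\in C_c^\infty(\Omega^+).
$$
Take pulse trains $h_{k,j}$ of order $p$ with disjoint supports, and put
$$
U_k=-\sum_j\sigma_j(X)\,b_j\,h_{k,j}.
$$
The source $\Box U_k$ is of the form \eqref{tensor}, so $(\Box U_k,0)$ is realizable. Write its solution as $U_k+v_k$. Then $v_k$ has the same initial data and outputs, and $\Box v_k=\cG_k(v_k)$ with
$$
\cG_k(v)=-N(v+U_k)=-N(v)+\sum_j\sigma_j(X)^pb_j^ph_{k,j}^p-\sum_{i=1}^{p-1}\frac{N^{(i)}(v)}{i!}U_k^i .
$$
We apply Lemma \ref{l_stab}, taking for $v$ the solution corresponding to $(f,0)$. Condition (i) holds with $L_k=C(1+\sum_jh_{k,j}^{p-1})$, and (iii) follows from \eqref{pulse} and Lemma \ref{l_osc}(c). Thus $(f,0)$ is realizable.

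Define $\cA_{l+1}=\cA_l'$. The union of this increasing sequence is admissible. It is an algebra that contains the constants and separates points, and so it is dense by the Stone--Weierstrass theorem.
\end{proof}

\subsection{Implementation of the operations}
\label{sec_end}

Let $F=(F_1,\dots,F_J)\in C(K;\cH(B)^J)$. Apply a bounded extension operator $\cH(B)\to\cH$ to $F_j(X)$, and let $y_{j,X}$ be the solution of \eqref{nlw} that has the extension as its data at time $T_j$. The diamonds $D_1,\dots,D_J$ are disjoint compact subsets of the cone $\{t-|x|>T_1/2\}$. Choose smooth functions $\chi_j$ with disjoint compact supports in this cone, such that $\chi_j=1$ near $D_j$, and put
$$
u=u_X+\sum_{j=1}^J\chi_j\,(y_{j,X}-u_X),\qquad f_X=\Box u+N(u).
$$
Then $u[0]=X$ and $\Gamma u=F(X)$. The function $f_X\in L^1L^2$ is continuous in $X$. It vanishes near each $D_j$ and outside the supports of the $\chi_j$, and hence almost everywhere outside $\Omega^+$.

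By a partition of unity on $K$, the source $f$ is a uniform limit of finite sums $\sum_j\sigma_j(X)\psi_j$ with $\sigma_j\in C(K;\R)$ and $\psi_j\in C_c^\infty(\Omega^+)$. By Lemma \ref{l_sat}, the $\sigma_j$ can be taken in an admissible subspace. Therefore $(f,0)$ is realizable, that is, $F\in\mathscr R$. This proves Theorem \ref{t2}, and Theorem \ref{t1} is the case $J=1$. \qed

\begin{thebibliography}{99}

\bibitem{ABS} A. Agrachev, Yu. Baryshnikov and A. Sarychev, {\em Ensemble controllability by Lie algebraic methods}, arXiv:1603.07133.

\bibitem{AS1} A. Agrachev and A. Sarychev, {\em Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. 7 (2005), 108--152.

\bibitem{AS2} A. Agrachev and A. Sarychev, {\em Control on the manifolds of mappings with a view to the deep learning}, arXiv:2008.12702.

\bibitem{BPP} K. Beauchard, T. Perrin and E. Pozzoli, {\em Approximate controllability of a bilinear wave equation and minimum time}, arXiv:2601.19544.

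\bibitem{BDP} R. Buffe, A. Duca and H. Parada, {\em Saturation on compact manifolds via Stone--Weierstrass type theorem, and forced nonlinear PDEs}, arXiv:2610.29914.

\bibitem{C} J.-M. Coron, {\em Control and nonlinearity}, American Mathematical Society, 2007.

\bibitem{DLZ} B. Dehman, G. Lebeau and E. Zuazua, {\em Stabilization and control for the subcritical semilinear wave equation}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 525--551.

\bibitem{FO} A. Feizmohammadi and L. Oksanen, {\em Recovery of zeroth order coefficients in non-linear wave equations}, arXiv:1903.12636.

\bibitem{J} D. Janzing, {\em Is there a physically universal cellular automaton or Hamiltonian?}, arXiv:1009.1720.

\bibitem{JW} D. Janzing and P. Wocjan, {\em Does universal controllability of physical systems prohibit thermodynamic cycles?}, Open Syst. Inf. Dyn. 25 (2018).

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, {\em Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. 212 (2018), 781--857.

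\bibitem{LL} R. Liu and K. Lu, {\em Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise}, arXiv:2608.28459.

\bibitem{MPC} G. Marcucci, D. Pierangeli and C. Conti, {\em Theory of neuromorphic computing by waves: machine learning by rogue waves, dispersive shocks, and solitons}, Phys. Rev. Lett. 125 (2020), 093901.

\bibitem{R} J. Rauch, {\em Hyperbolic partial differential equations and geometric optics}, American Mathematical Society, 2012.

\bibitem{RZ} D. Ruiz-Balet and E. Zuazua, {\em Neural ODE control for classification, approximation and transport}, arXiv:2104.05278.

\bibitem{ST1} V. Salo and I. T\"orm\"a, {\em A one-dimensional physically universal cellular automaton}, Proceedings of Computability in Europe 2017.

\bibitem{ST2} V. Salo and I. T\"orm\"a, {\em A physically universal Turing machine}, arXiv:2003.10328.

\bibitem{S1} L. Schaeffer, {\em A physically universal cellular automaton}, Proceedings of ITCS 2015.

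\bibitem{S2} L. Schaeffer, {\em A physically universal quantum cellular automaton}, Proceedings of AUTOMATA 2015.

\bibitem{NLS} {\em Small-time global controllability of NLS on torus with localized internal control}, preprint, arXiv:2612.33071.

\bibitem{Str} R. S. Strichartz, {\em Radon inversion---variations on a theme}, Amer. Math. Monthly 89 (1982).

\end{thebibliography}

\end{document}
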